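\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d_\theta}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Navier--Stokes equations on quantum Euclidean spaces]{A short proof of well-posedness for the Navier--Stokes equations on quantum Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hong, Wang and Wang extended the theorems of Kato and Ladyzhenskaya to the quantum Euclidean spaces $\rd$: the Navier--Stokes equations are locally well-posed in $L_d(\rd)$, and their symmetric form is globally well-posed for self-adjoint data when $d=2$. We give an elementary proof of these results in full. A single contraction argument yields existence, smoothness and the persistence of $L_2$ integrability. The critical time-space estimate comes from cutting an operator at one spectral level. No transference, singular integrals, Littlewood--Paley theory, Besov spaces or interpolation of noncommutative $L_p$-spaces are needed.
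\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $d\ge2$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The quantum Euclidean space $\rd$ is the von Neumann algebra generated by a strongly continuous family of unitaries with
\[
\lambda_\theta(\xi)\lambda_\theta(\eta)=e^{\frac{\mathrm i}{2}(\xi,\theta\eta)}\lambda_\theta(\xi+\eta),\qquad \xi,\eta\in\R^d .
\]
It carries a trace and $d$ commuting derivations $\partial_j$. For $\theta=0$ these are, up to normalization, the integral and the partial derivatives on $\R^d$.

Nonlinear evolution equations on $\rd$ have been studied in \cite{M,RST,CH,MRST}. We consider the Navier--Stokes equations
\begin{equation}\label{ns}
\partial_tu-\Delta u+F(u)+\nabla\Pi=0,\qquad \Div u=0,\qquad u(0)=u_0,
\end{equation}
for a velocity $u=(u_1,\dots,u_d)$ and a pressure $\Pi$. Since the order of factors matters, $F$ may be either of
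\[
A(u)_k=\sum_{j}u_j\,\partial_ju_k,\qquad
S(u)_k=\frac12\sum_{j}\big(u_j\,\partial_ju_k+(\partial_ju_k)\,u_j\big).
\]
McDonald \cite{M} treated the symmetric form for regular self-adjoint data when $\det\theta\ne0$, using the inclusion $L_2\subset L_\infty$ available in that case. Chen, Hong, Wang and Wang \cite{CHWW} reached the critical space $L_d$ for every $\theta$, and so extended the theorems of Kato \cite{K} and Ladyzhenskaya \cite{L}. The purpose of this paper is to give a much shorter proof of their result.

Write $L_p=L_p(\rd)$, and let $[V]^d_0$ denote the divergence-free $d$-tuples in a space $V$. Solutions and smoothness are defined in Section \ref{sec:ns}.

\begin{thm}\label{thm1}
Let $F=A$ or $F=S$, and let $u_0\in[L_d]^d_0$.
\begin{enumerate}
\item[\rm(i)] There is a maximal time $T_{u_0}\in(0,\infty]$ such that \eqref{ns} has a unique solution
\[
u\in C([0,T_{u_0});[L_d]^d_0)\cap L^{\rm loc}_{d+2}([0,T_{u_0});[L_{d+2}]^d_0).
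\]
This solution is smooth. If $T_{u_0}<\infty$, then $\int_0^{T_{u_0}}\|u(t)\|_{d+2}^{d+2}\,dt=\infty$. If $\|u_0\|_d$ is less than a positive constant depending only on $d$, then $T_{u_0}=\infty$.
\item[\rm(ii)] If also $u_0\in[L_2]^d_0$, then $u\in C([0,T_{u_0});[L_2]^d_0)\cap L_2^{\rm loc}([0,T_{u_0});[\dot H^1]^d_0)$.
\end{enumerate}
\end{thm}

For the symmetric form there is an energy identity, which gives global solutions in the plane.

\begin{thm}\label{thm2}
Let $F=S$, and let $u_0\in[L_2\cap L_d]^d_0$ be self-adjoint.
\begin{enumerate}
\item[\rm(i)] The solution in Theorem \ref{thm1} is self-adjoint, and
\begin{equation}\label{energy}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u(s)\|_2^2\,ds=\frac12\|u_0\|_2^2,\qquad 0<t<T_{u_0}.
\end{equation}
\item[\rm(ii)] If $d=2$, then $T_{u_0}=\infty$. Moreover, $u$ is the unique solution in
\[
C([0,\infty);[L_2]^2_0)\cap L_2([0,\infty);[\dot H^1]^2_0),
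\]
and the map $u_0\mapsto u$ into this space is Lipschitz on bounded sets of self-adjoint data.
\end{enumerate}
\end{thm}

\begin{remark}
These two statements together contain Theorems 1.1 and 1.2 of \cite{CHWW}. As in that paper, all constants are independent of $\theta$. We do not discuss the applications to semiclassical limits given there.
\end{remark}

The proof in \cite{CHWW} first develops harmonic analysis on $\rd$. It transfers the operator-valued Calder\'on--Zygmund and Littlewood--Paley theorems, and proves interpolation, embedding and product theorems for Besov spaces. It then runs three contraction arguments and a bootstrap in Besov spaces. We replace this by three observations.

First, the Leray projection $\mathbb P$ is needed only in the combination $e^{t\Delta}\mathbb P\Div$. This operator is an absolutely convergent integral of derivatives of the heat semigroup, so the boundedness of $\mathbb P$ plays no role. Second, the critical $L_{d+2}(\R_+;L_{d+2})$ estimate for $e^{t\Delta}x$ follows by cutting $|x|$ at height $t^{-1/2}$. Third, the norms $\sum_\beta t^{|\beta|/2}\|\partial^\beta x\|_p/\beta!$ obey the same product and heat estimates as the $L_p$ norms. If the contraction is run in these norms, the fixed point is already smooth in space. The $L_2$ norm can be carried along in the same contraction.

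For $\theta=0$ these devices are classical, and our contribution is to combine them into a proof that needs very little noncommutative analysis. The use of Oseen's kernel in time-space Lebesgue norms goes back to Fabes, Jones and Rivi\`ere \cite{FJR}, and the time weights are those of Weissler \cite{W} and Kato \cite{K}. Our spectral cut is a direct version of the Marcinkiewicz argument used by Giga \cite{G}. The power series norms are those of Nelson's analytic vectors \cite{N}. Building a growing radius of analyticity into the existence proof is an idea of Foias and Temam \cite{FT}; see \cite{GK,LR} for the radius $\sqrt t$, and \cite{DD} for weighted derivative estimates in Kato's setting. The uniqueness and continuation arguments, and the proof of Ladyzhenskaya's inequality, are standard and close to those in \cite{CHWW}.

Besides Banach's fixed point theorem and Gronwall's lemma, we use without proof only the basic facts recalled in Sections \ref{sec:lp} and \ref{sec:qe} and the Hardy--Littlewood--Sobolev inequality on the real line.

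\medskip
\noindent{\bf Notations.} We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $d$. For a tuple or matrix of operators, $\|\cdot\|_p$ is the $\ell_2$ norm of the $L_p$ norms of the entries, and adjoints are taken entrywise. From now on we omit the brackets in $[V]^d$. Throughout,
\[
q=d+2,\qquad X(a,b)=L_q((a,b);L_q).
\]

\section{Preliminaries}

\subsection{Noncommutative $L_p$-spaces}\label{sec:lp}
We refer to \cite{PX}. Let $\tau$ be a normal semifinite faithful trace on a von Neumann algebra $L_\infty$. For $1\le p<\infty$, the Banach space $L_p$ consists of the $\tau$-measurable operators with $\|x\|_p=\tau(|x|^p)^{1/p}<\infty$. H\"older's inequality holds, $\|x^*\|_p=\|x\|_p$, and $\tau(xy)=\tau(yx)$ for $x\in L_p$, $y\in L_{p'}$.

For $x\in L_r$ with $r<\infty$, define the measure $\nu(I)=\tau(\chi_I(|x|))$ on $(0,\infty)$, so that $\|x\|_p^p=\int\mu^p\,d\nu(\mu)$. In particular,
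\begin{equation}\label{convex}
\|x\|_p^p\le\|x\|_\infty^{p-r}\|x\|_r^r,\qquad r\le p<\infty .
\end{equation}
For $a>0$ put $x^{\le a}=x\chi_{[0,a]}(|x|)$ and $x^{>a}=x-x^{\le a}$. Since $|x\chi_I(|x|)|=|x|\chi_I(|x|)$,
\begin{equation}\label{cut}
\|x^{\le a}\|_\infty\le a,\qquad \|x^{\le a}\|_p^p=\int_{\mu\le a}\mu^p\,d\nu,\qquad \|x^{>a}\|_p^p=\int_{\mu>a}\mu^p\,d\nu .
\end{equation}

\subsection{Quantum Euclidean spaces}\label{sec:qe}
We refer to \cite[Sections 2 and 3]{MSX}. The algebra $\rd$ is generated by the unitaries $(\lambda_\theta(\xi)h)(\eta)=e^{\frac{\mathrm i}2(\xi,\theta\eta)}h(\eta-\xi)$ on $L_2(\R^d)$. Put $U(f)=\int f(\xi)\lambda_\theta(\xi)\,d\xi$ and $\cS=U(\cS(\R^d))$, with the topology of $\cS(\R^d)$. The functional $\tau(U(f))=f(0)$ extends to a normal semifinite faithful trace, and $\|U(f)\|_2=\|f\|_{L_2(\R^d)}$. The space $\cS$ embeds continuously in each $L_p$, densely if $p<\infty$. Each $L_p$ embeds in the dual space $\cS'$ through $\langle x,\varphi\rangle=\tau(x\varphi)$. The translations
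\[
\alpha_zU(f)=U(e^{\mathrm i(z,\cdot)}f),\qquad z\in\R^d,
\]
extend to trace-preserving $*$-automorphisms. They act isometrically on $L_p$, and strongly continuously if $p<\infty$.

\subsection{Derivatives, the heat semigroup and Sobolev spaces}
Define $\partial_jU(f)=U(\mathrm i\xi_jf)$ and $H(t)U(f)=U(e^{-t|\xi|^2}f)$, and extend these operators to $\cS'$ by duality. The operators $\nabla$, $\Div$ and $\Delta$ are formed from the $\partial_j$ as usual. The identities $\alpha_{he_j}x-x=\int_0^h\alpha_{se_j}\partial_jx\,ds$ and
\begin{equation}\label{ftc}
x=H(t)x-\int_0^tH(s)\Delta x\,ds
\end{equation}
are clear on $\cS$, and so hold on $\cS'$. By the first one, if $x,\partial_jx\in L_p$ with $p<\infty$, then $\partial_jx$ is the derivative in $L_p$ of $\alpha_{he_j}x$ at $h=0$. Hence $\partial_j$ commutes with adjoints and obeys the Leibniz rule on such elements, whenever H\"older's inequality puts the product in some $L_r$ with $r\ge1$. Likewise $\tau(\partial_jx)=0$ if $x,\partial_jx\in L_1$, which justifies integration by parts.

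The next estimates are known \cite{M,CHWW}. We include a proof.

\begin{lemma}\label{heat}
Let $1\le r\le p\le\infty$ and $t>0$, and let $\beta$ be a multi-index of length $n\ge0$. Then, with $0^0=1$,
\[
\|\partial^\beta H(t)x\|_r\le(n/t)^{n/2}\|x\|_r,\qquad
\|\partial^\beta H(t)x\|_p\le C_{d,n}\,t^{-\frac n2-\frac d2(\frac1r-\frac1p)}\|x\|_r .
\]
The semigroup $H$ is strongly continuous on $L_r$ if $r<\infty$.
\end{lemma}

\begin{proof}
Let $g_t$ be the heat kernel on $\R^d$. Then $H(t)x=\int g_t(z)\alpha_{-z}x\,dz$ (a weak-$*$ integral if $r=\infty$), and $\partial_jH(t)$ is given by the same formula with $\partial_jg_t$. This proves strong continuity. Since $\|g_t\|_1=1$ and $\|\partial_jg_t\|_1=(\pi t)^{-1/2}$, it also proves the first bound for $n\le1$. For larger $n$, write $\partial^\beta H(t)$ as a product of $n$ operators $\partial_jH(t/n)$.

If $x=U(f)\in\cS$, then $|f(\xi)|=|\tau(x\lambda_\theta(-\xi))|\le\|x\|_1$. Therefore
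\[
\|H(t)x\|_\infty\le\int e^{-t|\xi|^2}|f(\xi)|\,d\xi\lesssim t^{-d/2}\|x\|_1,
\]
and this extends to $L_1$ by density. If $r<\infty$ and $\|x\|_r=1$, then $\|x^{>a}\|_1\le a^{1-r}$ by \eqref{cut}, so $\|H(t)x\|_\infty\lesssim a+t^{-d/2}a^{1-r}$. The choice $a=t^{-d/(2r)}$ gives the second bound for $n=0$ and $p=\infty$, and \eqref{convex} gives it for the remaining $p$. Finally, $\partial^\beta H(t)=\partial^\beta H(t/2)H(t/2)$.
\end{proof}

The Sobolev norms are $\|x\|_{H^k_p}=\|(1-\Delta)^{k/2}x\|_p$ and $\|x\|_{\dot H^1}=\|(-\Delta)^{1/2}x\|_2=\|\nabla x\|_2$. For $k\ge1$, the operator $(1-\Delta)^{-k/2}=\Gamma(k/2)^{-1}\int_0^\infty s^{k/2-1}e^{-s}H(s)\,ds$ is a contraction on $L_p$. Thus $\|x\|_{H_p^k}\le\|(1-\Delta)^kx\|_p$, and it will suffice to estimate ordinary derivatives.

\section{Navier--Stokes equations on quantum Euclidean spaces}\label{sec:ns}

\subsection{The notion of solution}
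Define a matrix-valued bilinear map by
\[
N(u,v)_{jk}=u_jv_k\quad\text{if }F=A,\qquad N(u,v)_{jk}=\tfrac12(u_jv_k+v_ku_j)\quad\text{if }F=S,
\]
and put $(\Div G)_k=\sum_j\partial_jG_{jk}$. By the Leibniz rule, $F(u)=\Div N(u,u)$ if $u,\nabla u\in L_d$ and $\Div u=0$. As usual, this formula defines $F(u)\in\cS'$ for all divergence-free $u\in L_d$.

\begin{definition}
Let $I=[0,T]$ or $[0,T)$. A \emph{solution} of \eqref{ns} on $I$ is a divergence-free $u\in C(I;L_d)$ with $u(0)=u_0$ such that
\[
\frac d{dt}\langle u,\varphi\rangle=\langle\Delta u-\Div N(u,u),\varphi\rangle\quad\text{on }(0,T)
\]
for all divergence-free $\varphi\in\cS^d$. It is \emph{smooth} if $u\in C^\infty((0,T);H^k_d)$ for every $k$.
\end{definition}

This definition allows any distributional pressure, so uniqueness will cover the weak solutions of \cite{CHWW}. The solution that we construct satisfies \eqref{ns} as an identity in $L_d$ for each $t>0$, with a smooth pressure.

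\subsection{The integral form}
For a matrix $G\in L_r$ and $t>0$, put
\[
K(t)G=\Div H(t)G+\int_t^\infty\nabla\Div\Div H(s)G\,ds .
\]
Formally, $K(t)=e^{t\Delta}\mathbb P\Div$. By Lemma \ref{heat} with $n=1$ and $n=3$, the integral converges and
\begin{equation}\label{oseen}
\|K(t)G\|_p\lesssim t^{-\frac12-\frac d2(\frac1r-\frac1p)}\|G\|_r,\qquad 1\le r\le p<\infty .
\end{equation}
Clearly $K(t)$ commutes with derivatives, and $K(t+s)=H(s)K(t)$. Let $Q=\Delta-\nabla\Div$. Since $\Delta H(s)=\frac d{ds}H(s)$, we also have
\begin{equation}\label{algebra}
\Div K(t)G=0,\qquad \Delta K(t)G=QH(t)\Div G .
\end{equation}
For $u,v\in C([0,T];L_d)$ define
\[
B(u,v)(t)=\int_0^tK(t-s)N(u(s),v(s))\,ds,
\]
which converges in $L_{d/2}$ by \eqref{oseen}.

\begin{lemma}\label{mild}
Every solution satisfies $u=Hu_0-B(u,u)$.
\end{lemma}

\begin{proof}
Fix $t$ and any $\varphi\in\cS^d$. The fields $\psi(s)=H(t-s)Q\varphi$ are divergence-free and satisfy $\psi'=-\Delta\psi$ in $\cS^d$. By \eqref{algebra},
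\[
\frac d{ds}\langle u,\psi\rangle=-\langle\Div N(u,u),\psi\rangle=-\langle\Delta K(t-s)N(u,u),\varphi\rangle .
\]
Integrate over $(0,t)$, noting that $Q=\Delta$ on divergence-free fields. We find that $w=u(t)-H(t)u_0+B(u,u)(t)$ satisfies $\Delta w=0$. By \eqref{ftc}, $w=H(\sigma)w$ for all $\sigma>0$. As $w\in L_d+L_{d/2}$, Lemma \ref{heat} gives $\|H(\sigma)w\|_\infty\to0$ as $\sigma\to\infty$. Hence $w=0$.
\end{proof}

\section{The time-space estimates}

\subsection{Power series norms}
For $1\le p<\infty$ and $\rho>0$, put
\[
\|x\|_{p,\rho}=\sum_{\beta}\frac{\rho^{|\beta|}}{\beta!}\|\partial^\beta x\|_p\in[0,\infty],\qquad \|x\|_{p,0}=\|x\|_p ,
\]
where the sum runs over all multi-indices. This is nondecreasing in $\rho$.

\begin{lemma}\label{series}
Let $\rho\ge0$, $t>0$ and $2\le p<\infty$, and let $\frac1r=\frac1q+\frac1p$. Then
\[
\|N(x,y)\|_{r,\rho}\le\|x\|_{q,\rho}\|y\|_{p,\rho},\qquad
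\|H(t/2)x\|_{p,\rho+\sqrt t}\lesssim\|x\|_{p,\rho}.
\]
\end{lemma}

\begin{proof}
By the Leibniz rule and H\"older's inequality,
\[
\frac{\|\partial^\beta N(x,y)\|_r}{\beta!}\le\sum_{\gamma+\gamma'=\beta}\frac{\|\partial^\gamma x\|_q}{\gamma!}\,\frac{\|\partial^{\gamma'}y\|_p}{\gamma'!}.
\]
Multiplying by $\rho^{|\beta|}$ and summing gives the first bound. By the binomial theorem and Lemma \ref{heat},
\[
\|H(t/2)x\|_{p,\rho+\sqrt t}
=\sum_{\gamma,\gamma'}\frac{t^{|\gamma|/2}}{\gamma!}\frac{\rho^{|\gamma'|}}{\gamma'!}\|\partial^\gamma H(t/2)\partial^{\gamma'}x\|_p
\le\sum_\gamma\frac{(2|\gamma|)^{|\gamma|/2}}{\gamma!}\,\|x\|_{p,\rho}.
\]
The last sum equals $\sum_n d^n(2n)^{n/2}/n!$, which is finite.
\end{proof}

To treat both parts of Theorem \ref{thm1} at once, let
\[
E=L_m\cap L_d,\qquad\text{where } m=d\text{ or }m=2 .
\]
Put $\|x\|_{E,\rho}=\|x\|_{m,\rho}+\|x\|_{d,\rho}$ and $\|x\|_E=\|x\|_{E,0}$. For $0<T<\infty$, set
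\[
[u]_T=\sup_{0<t\le T}t^{1/q}\|u(t)\|_{q,\sqrt t},\qquad |u|_T=\sup_{0\le t\le T}\|u(t)\|_{E,\sqrt t}.
\]

\subsection{Estimates for the linear term}

\begin{prop}\label{linear}
For $x\in E$,
\[
\|Hx\|_{X(0,\infty)}\lesssim\|x\|_d,\qquad [Hx]_T\lesssim\|Hx\|_{X(0,T)},\qquad |Hx|_T\lesssim\|x\|_E .
\]
\end{prop}

\begin{proof}
For the first bound, let $x$ be a single operator with $\|x\|_d^d=\int\mu^d\,d\nu=1$. Write $x=y_t+z_t$, where $y_t=x^{\le a}$ and $z_t=x^{>a}$ with $a=t^{-1/2}$. By Lemma \ref{heat} and \eqref{convex},
\[
\|H(t)y_t\|_q^q\le\|y_t\|_q^q,\qquad
\|H(t)z_t\|_q^q\le\|H(t)z_t\|_\infty^{d+1}\|z_t\|_1\lesssim t^{-\frac{d+1}2}\|z_t\|_1,
\]
since $\|z_t\|_d\le1$. Now \eqref{cut} and Tonelli's theorem give, as $d>1$,
\[
\int_0^\infty\|H(t)x\|_q^q\,dt\lesssim\int\Big(\mu^{d+2}\int_0^{\mu^{-2}}dt+\mu\int_{\mu^{-2}}^\infty t^{-\frac{d+1}2}\,dt\Big)d\nu(\mu)\lesssim\int\mu^d\,d\nu=1 .
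\]

Next, Lemma \ref{series} with $\rho=0$ gives $\|H(t)x\|_{p,\sqrt t}\lesssim\|H(t/2)x\|_p$. Taking $p=m,d$ proves the third bound. Taking $p=q$ proves the second, because $\|H(s)x\|_q$ is nonincreasing in $s$ and so $\frac t2\|H(t/2)x\|_q^q\le\|Hx\|_{X(0,t)}^q$.
\end{proof}

\subsection{Estimates for the nonlinear term}
We use the following case of the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{S}:
\begin{equation}\label{hls}
\big\||\cdot|^{\frac1q-1}*h\big\|_{L_q(\R)}\lesssim\|h\|_{L_{q/2}(\R)} .
\end{equation}

\begin{prop}\label{bilinear}
There is a constant $C_0=C_0(d)$ such that, for $u,v\in C([0,T];E)$,
\begin{gather}
\|B(u,v)\|_{X(0,T)}\le C_0\|u\|_{X(0,T)}\|v\|_{X(0,T)},\label{b1}\\
[B(u,v)]_T\le C_0[u]_T[v]_T,\qquad |B(u,v)|_T\le C_0[u]_T|v|_T.\label{b2}
\end{gather}
If $[u]_T$ and $|v|_T$ are finite and $[u]_t\to0$ as $t\to0$, then $B(u,v)\in C([0,T];E)$.
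\end{prop}

\begin{proof}
Let $0\le s<t$, $\sigma=t-s$, $2\le p<\infty$ and $\frac1r=\frac1q+\frac1p$. We have $K(\sigma)=H(\sigma/2)K(\sigma/2)$ and $\sqrt t\le\sqrt s+\sqrt\sigma$. So Lemma \ref{series} and \eqref{oseen}, applied to each derivative, give
\[
\|K(\sigma)G\|_{p,\sqrt t}\lesssim\|K(\sigma/2)G\|_{p,\sqrt s}\lesssim\sigma^{-\frac12-\frac d{2q}}\|G\|_{r,\sqrt s}.
\]
Since $\frac12+\frac d{2q}=1-\frac1q$, the product bound in Lemma \ref{series} yields
\begin{equation}\label{key}
\|K(t-s)N(u(s),v(s))\|_{p,\sqrt t}\lesssim(t-s)^{\frac1q-1}\|u(s)\|_{q,\sqrt s}\|v(s)\|_{p,\sqrt s}.
\end{equation}
By \eqref{oseen} and H\"older's inequality, \eqref{key} also holds with all three radii replaced by $0$. No measurability issue arises in integrating it. Indeed, $N(u,v)$ is continuous in $L_{m/2}\cap L_{d/2}$, so each spatial derivative of the integrand is jointly continuous in $E\cap L_q$ for $s<t$.

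The version with radii $0$ and $p=q$, together with \eqref{hls}, proves \eqref{b1}. The bounds \eqref{b2} follow from \eqref{key} with $p=q$ and with $p=m,d$, because
\[
\int_0^t(t-s)^{\frac1q-1}s^{-\frac2q}\,ds\lesssim t^{-\frac1q},\qquad
\int_0^t(t-s)^{\frac1q-1}s^{-\frac1q}\,ds\lesssim1 .
\]

For the last assertion, substitute $s=t\omega$ in the definition of $B$. The new integrand is continuous in $t>0$, and its $E$ norm is $\lesssim(1-\omega)^{1/q-1}\omega^{-1/q}[u]_T|v|_T$. Dominated convergence gives continuity on $(0,T]$. At $t=0$, use $\|B(u,v)(t)\|_E\le C_0[u]_t|v|_T\to0$.
\end{proof}

\section{The proof of Theorem \ref{thm1}}

\begin{proof}[Proof of Theorem \ref{thm1}]
{\bf Part (i).} Let $u_0\in E$ be divergence-free. Part (i) concerns $E=L_d$, but the four steps below apply to both choices of $E$.

\smallskip
{\bf Step 1 (Existence).} For $T,\delta>0$, let $Y$ be the space of $u\in C([0,T];E)$ with $\lim_{t\to0}[u]_t=0$ and
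\[
\|u\|_Y=\|u\|_{X(0,T)}+[u]_T+\delta|u|_T<\infty .
\]
It is complete, since each $\partial^\beta$ is a closed operator on $L_p$. By Propositions \ref{linear} and \ref{bilinear}, $Hu_0\in Y$, the map $B$ sends $Y\times Y$ into $Y$, and
\[
\|Hu_0\|_Y\le C_1\big(\|Hu_0\|_{X(0,T)}+\delta\|u_0\|_E\big),\qquad \|B(u,v)\|_Y\le C_0\|u\|_Y\|v\|_Y .
\]
Here $C_0$ and $C_1$ depend only on $d$. Put $\varepsilon=1/(16C_0C_1)$, choose $\delta$ with $\delta\|u_0\|_E\le\varepsilon$, and suppose that
\begin{equation}\label{small}
\|Hu_0\|_{X(0,T)}\le\varepsilon .
\end{equation}
By Proposition \ref{linear}, this holds for small $T$, and for every $T$ if $\|u_0\|_d$ is small. Then $\|Hu_0\|_Y\le1/(8C_0)$. Hence $u\mapsto Hu_0-B(u,u)$ maps the closed ball of radius $1/(4C_0)$ in $Y$ into itself, with Lipschitz constant $1/2$. Let $u$ be its fixed point. Then $u(0)=u_0$, and $\Div u=0$ by \eqref{algebra}.

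\smallskip
{\bf Step 2 (The fixed point is a smooth solution).} Let $E^\infty$ be the Fr\'echet space of those $x$ all of whose derivatives lie in $E$. By \eqref{ftc} and Lemma \ref{heat}, for every $\sigma>0$,
\begin{equation}\label{sob}
\|\partial^\beta x\|_E\le(|\beta|/\sigma)^{|\beta|/2}\|x\|_E+\sigma\|\Delta\partial^\beta x\|_E,\qquad
\|x\|_\infty\lesssim\|x\|_d+\|\Delta x\|_d .
\end{equation}
Since $|u|_T<\infty$, the function $u$ is bounded in $E^\infty$ on $[a,T]$ for each $a>0$. It is continuous in $E$, so the first inequality, applied to $u(t)-u(t')$, shows that $u\in C((0,T];E^\infty)$.

By the second inequality and the Leibniz rule, $N$ is a continuous bilinear map from $E^\infty\times E^\infty$ to $E^\infty$. So is
\[
\Pi(x,y)=\int_0^\infty H(s)\Div\Div N(x,y)\,ds .
\]
Indeed, for $s\le1$ we use that $H(s)$ is a contraction. For $s\ge1$ and $p=m,d$, Lemma \ref{heat} with $r=p/2$ bounds the $L_p$ norm of each derivative $\partial^\beta$ of the integrand by $C_{d,\beta}\,s^{-1-d/(2p)}\|x\|_p\|y\|_p$.

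Thus $f=\Div N(u,u)+\nabla\Pi(u,u)$ belongs to $C((0,T];E^\infty)$, and $K(\sigma)N(u,u)=H(\sigma)f$ by the definition of $K$. The fixed point equation now gives
\[
u(t)=H(t-a)u(a)-\int_a^tH(t-s)f(s)\,ds,\qquad 0<a<t\le T .
\]
By \eqref{ftc} we may differentiate this in $E^\infty$, and we obtain
\begin{equation}\label{strong}
\partial_tu=\Delta u-\Div N(u,u)-\nabla\Pi(u,u),\qquad 0<t<T .
\end{equation}
So $u$ solves \eqref{ns}. If $u\in C^n((0,T);E^\infty)$, then the right side of \eqref{strong} is also $C^n$, and so $u$ is $C^{n+1}$. Hence $u\in C^\infty((0,T);E^\infty)$.

\smallskip
{\bf Step 3 (Uniqueness).} Let $u,v\in X(0,T)$ be solutions on $[0,T]$ with the same datum, and let $[0,a]$ be the largest initial interval on which they agree. Suppose $a<T$. After a translation in time we may assume $a=0$. By Lemma \ref{mild}, $u-v=-B(u-v,u)-B(v,u-v)$. So \eqref{b1} gives
\[
\|u-v\|_{X(0,b)}\le C_0\big(\|u\|_{X(0,b)}+\|v\|_{X(0,b)}\big)\|u-v\|_{X(0,b)} .
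\]
For small $b>0$ this forces $u=v$ on $[0,b]$, a contradiction.

\smallskip
{\bf Step 4 (The maximal time).} Let $T_E$ be the supremum of those $T$ for which there is a solution in
\[
C([0,T];E)\cap X(0,T)\cap C^\infty((0,T);E^\infty).
\]
By Steps 1 and 2, $T_E>0$, and $T_E=\infty$ if $\|u_0\|_d$ is small. By Step 3, these solutions are restrictions of one solution $u$ on $[0,T_E)$.

Suppose that $T_E<\infty$ and $u\in X(0,T_E)$. Applying Lemma \ref{mild} and \eqref{b1} to $u(a+\cdot)$, we get
\[
\|Hu(a)\|_{X(0,T_E-a)}\le\|u\|_{X(a,T_E)}+C_0\|u\|^2_{X(a,T_E)}<\varepsilon
\]
for $a$ close to $T_E$. Fix such an $a$. Since $Hu(a)\in X(0,\infty)$, the datum $u(a)$ satisfies \eqref{small} for some $T>T_E-a$. Steps 1 and 2 give a solution on $[a,a+T]$, which agrees with $u$ on $[a,T_E)$ by Step 3. This contradicts the definition of $T_E$. Therefore
\begin{equation}\label{blowup}
T_E<\infty\quad\Longrightarrow\quad\|u\|_{X(0,T_E)}=\infty .
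\end{equation}
In particular, no solution in the class of part (i) extends beyond $T_E$. This proves (i) with $T_{u_0}=T_{L_d}$.

\smallskip
{\bf Part (ii).} Take $E=L_2\cap L_d$. By Step 3 and \eqref{blowup}, we obtain the same solution $u$, and $T_E=T_{u_0}$. Thus $u\in C([0,T_{u_0});L_2)$, and \eqref{strong} holds in $E^\infty$ on $(0,T_{u_0})$. Pair it with $u^*$ and integrate by parts. The pressure term vanishes, leaving
\begin{equation}\label{balance}
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\operatorname{Re}\sum_{j,k}\tau\big(N(u,u)_{jk}\,\partial_ju_k^*\big).
\end{equation}
The right side is at most $\|u\|_4^2\|\nabla u\|_2\le\frac12\|u\|_4^4+\frac12\|\nabla u\|_2^2$. Since $\mu^4\le\mu^2+\mu^q$ for $\mu\ge0$, it follows that
\[
\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2\le\|u\|_4^4\lesssim\|u\|_2^2+\|u\|_q^q .
\]
The last expression is integrable on $(0,T)$ for every $T<T_{u_0}$. Integrating over $(a,T)$ and letting $a\to0$ gives $u\in L_2((0,T);\dot H^1)$.
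\end{proof}

\begin{remark}
The proof also gives analytic bounds in space. For $u_0\neq0$, take $E=L_d$ and $\delta=\varepsilon/\|u_0\|_E$ in Step 1. Then $\|\partial^\beta u(t)\|_d\lesssim\beta!\,t^{-|\beta|/2}\|u_0\|_d$ on $(0,T]$ whenever \eqref{small} holds. For small data this is true for all $t>0$.
\end{remark}

\section{The proof of Theorem \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm2}]
{\bf Part (i).} For $F=S$ we have $N(u,u)_{jk}^*=N(u^*,u^*)_{jk}$. Taking adjoints in \eqref{strong} shows that $u^*$ is a solution with datum $u_0^*=u_0$. By uniqueness, $u^*=u$. The trace property and the Leibniz rule now turn the right side of \eqref{balance} into
\[
\frac12\sum_{j,k}\tau\big((u_ju_k+u_ku_j)\partial_ju_k\big)
=\frac12\sum_{j,k}\tau\big(u_j\,\partial_j(u_k^2)\big)
=-\frac12\sum_k\tau\big((\Div u)\,u_k^2\big)=0 .
\]
Integrating \eqref{balance} over $(a,t)$ and letting $a\to0$ proves \eqref{energy}.

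\smallskip
{\bf Part (ii).} Now $d=2$ and $q=4$. Write $\Delta x=\Div\nabla x$ in \eqref{ftc}. By Lemma \ref{heat},
\[
\|x\|_4\lesssim t^{-1/4}\|x\|_2+\int_0^ts^{-3/4}\|\nabla x\|_2\,ds .
\]
Taking the infimum over $t>0$ gives Ladyzhenskaya's inequality
\begin{equation}\label{lady}
\|x\|_4^2\lesssim\|x\|_2\|\nabla x\|_2 .
\end{equation}
Together with \eqref{energy}, it yields
\begin{equation}\label{global}
\|u\|^4_{X(0,T_{u_0})}\lesssim\sup_{t<T_{u_0}}\|u(t)\|_2^2\int_0^{T_{u_0}}\|\nabla u\|_2^2\,dt\le\|u_0\|_2^4 .
\end{equation}
Hence $T_{u_0}=\infty$ by \eqref{blowup}, and $u\in L_2([0,\infty);\dot H^1)$ by \eqref{energy}. By \eqref{lady}, every solution in $C([0,\infty);L_2)\cap L_2([0,\infty);\dot H^1)$ lies in $X(0,T)$ for all finite $T$, and so equals $u$.

Finally, let $v$ be the solution with another self-adjoint datum $v_0$, and put $w=u-v$. Subtracting the two equations \eqref{strong} gives \eqref{balance} for $w$, with $N(w,u)+N(v,w)$ in place of $N(u,u)$. By \eqref{lady} and Young's inequality, its right side is at most
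\[
C\big(\|u\|_4+\|v\|_4\big)\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}\le\tfrac12\|\nabla w\|_2^2+C'\big(\|u\|_4^4+\|v\|_4^4\big)\|w\|_2^2 .
\]
Gronwall's lemma and \eqref{global} give, for all $t>0$,
\[
\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,ds\le\|u_0-v_0\|_2^2\,\exp\big(C''(\|u_0\|_2^4+\|v_0\|_2^4)\big),
\]
which is the asserted Lipschitz bound.
\end{proof}

\end{document}
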